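# Predictability and Finite-Time Future Singularities in $F(T)$ Gravity Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that flat Friedmann cosmology on the three-torus evolves uniquely in $F(T)$ gravity, where $T$ is the torsion scalar. A smooth solution that coincides with an expanding Friedmann universe up to some time has the same metric, torsion scalar and matter afterwards, as long as all comoving geodesics exist and the Friedmann solution is regular with $F'(T)>0$. No symmetry is imposed on the later evolution, and the tetrad is arbitrary. Consequently, no inhomogeneous or anisotropic branch of the theory can outlive a finite-time future singularity of the Friedmann equation. We also find when a small $T^\beta$ term cures a Type I or Type III singularity.

## I. INTRODUCTION

Observations of supernovae, the cosmic microwave background and baryon acoustic oscillations indicate that the cosmic expansion is speeding up [1]. The cause may be a new fluid or a change in the law of gravity. One such change is $F(T)$ gravity [2,3], whose Lagrangian is a function of the torsion scalar $T$ of teleparallelism.

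This theory admits finite-time future singularities, which are usually sorted into four types [4]. Bamba, Myrzakulov, Nojiri and Odintsov [5] reconstructed power-law models with such singularities and proposed a term $T^\beta$, $\beta>1$, to remove them. These results are reviewed in Ref. [6]. Conditions for a general $F$ were later obtained by Hohmann, Järv and Ualikhanova [7]; see also Ref. [8]. All of this work assumes that the metric keeps the Friedmann form and that the tetrad stays diagonal.

In general relativity, uniqueness for the Cauchy problem guarantees that the Friedmann form persists. In $F(T)$ gravity there is no such guarantee, and Ref. [6] singles out acausality and the loss of local Lorentz invariance as the central difficulties. The tetrad does not evolve uniquely [9,11,12]. Izumi, Gu and Ong [10] showed that the metric does not either: a Friedmann universe on $\mathbb R^3$ can become anisotropic at any moment, in a way governed by an arbitrary function of time.

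Those authors noted that a boundary condition would fix their function. Whether some boundary condition removes *all* branches is a harder question. Linear perturbation theory cannot answer it, because a pseudoscalar mode of the tetrad drops out of the linear equations and acts only at higher order [13–15]. To our knowledge, it has therefore remained open whether the singularities of Refs. [5–8] are predictions of the full theory.

In this paper, we settle this question for periodic boundary conditions. First, we prove nonlinear uniqueness of the flat Friedmann evolution among smooth solutions with arbitrary tetrads (Theorem 1). Second, we deduce a singularity theorem that needs no symmetry after the initial epoch (Theorem 2). Third, we give a necessary and sufficient condition for a small $T^\beta$ term to be a cure (Theorem 3). The power-law Big Rip models of Refs. [5,6] fail this condition. We set $c=1$ and $\kappa^2=8\pi G$, and use the signature $(-,+,+,+)$.

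Section II derives the field equations on surfaces of constant $T$ and studies tetrads on a flat torus. Section III proves uniqueness, Sec. IV treats the singularities, and Sec. V is a summary.

## II. FORMULATION

### A. Teleparallelism

Let $\theta^A$ be the tetrad, $\omega^{AB}$ its Levi-Civita connection forms, and $\Sigma_{AB}=\frac12\epsilon_{ABCD}\theta^C\wedge\theta^D$ with $\epsilon_{0123}=1$. The torsion scalar satisfies

$$
T\,\mathrm{vol}=-\omega^A{}_C\wedge\omega^{CB}\wedge\Sigma_{AB}=R\,\mathrm{vol}-d(\omega^{AB}\wedge\Sigma_{AB}). \tag{II.1}
$$

The action is $(2\kappa^2)^{-1}\int F(T)\,\mathrm{vol}+S_{\rm M}$, where $F$ is smooth on an open interval. We write $\phi=F'(T)$ and $U=TF'-F$. The Weitzenböck connection, for which the tetrad is parallel, is denoted by $D$.

Matter consists of one or more non-interacting perfect fluids, minimally coupled to the metric, with total energy-momentum tensor $\Theta$. Each has a smooth equation of state $p_I(\rho_I)$ with $m_I\equiv\rho_I+p_I>0$. Each squared sound speed $c_I^2=p_I'$ is either positive or identically zero. Dust and radiation are included.

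For the diagonal tetrad $(dt,a\,dx^i)$, we have $T=-6H^2$ with $H=\dot a/a$, and

$$
W(H)\equiv F-2TF'=2\kappa^2\rho,\qquad \dot\rho=-3H(\rho+p), \tag{II.2}
$$

where $\rho$ and $p$ are the totals. We call a smooth solution of Eq. (II.2) *regular* on $(t_-,t_+)$ if $H>0$ and $F'>0$ there, and $F$ is not affine on any subinterval of the range of $T$. The condition $F'>0$ says that the graviton is not a ghost. Since $\dot\rho<0$, a regular solution has $\dot T\neq0$.

### B. Surfaces of constant torsion scalar

As in Ref. [10], we use the level sets of $T$ as time slices. Suppose that they are compact and spacelike, with $T=T(t)$. Write the metric as $-N^2dt^2+h_{ij}dx^idx^j$. Let $n$ be the unit normal, define $K$ by $\dot h=2NK$, and let $\nabla$, $\mathrm{Ric}$ and $R_3$ refer to $h$.

Along a slice, the metric connection $D$ has the form

$$
D_jn=-b_j,\qquad D_jY=\nabla_jY+r_j\times Y-(b_j\cdot Y)\,n \tag{II.3}
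$$

for tangent vectors $Y$. The spatial tensors $b$ and $r$ measure the boost and the rotation of the tetrad. We put $s_2(A)=\frac12[(\operatorname{tr}A)^2-\operatorname{tr}A^2]$, and TF denotes a spatial trace-free part.

**Proposition 1.** *Suppose that $\dot\phi\ne0$ at a dense set of times. Then $b$ and $r$ are symmetric, and*

$$
R_3=2s_2(r)-2s_2(b),\qquad \operatorname{div}b=d\operatorname{tr}b, \tag{II.4}
$$

$$
T=R_3-2s_2(K)-2(\operatorname{tr}K\operatorname{tr}b-K\cdot b), \tag{II.5}
$$

$$
\phi\,[R_3+2s_2(K)]=U+2\kappa^2\Theta(n,n),\qquad \phi\,[\operatorname{div}K-d\operatorname{tr}K]=\kappa^2\Theta(n,\cdot), \tag{II.6}
$$

$$
\big[\phi\,(\dot K-\nabla\nabla N+N(\operatorname{tr}K)K+N\,\mathrm{Ric})+\dot\phi\,(K+b)-\kappa^2N\Theta\big]^{\rm TF}=0, \tag{II.7}
$$

*where Eq. (II.7) is written in mixed components. Moreover, $\mathcal B(t)=\int\operatorname{tr}b\,\sqrt h\,d^3x$ obeys*

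$$
\dot{\mathcal B}=\int N(\operatorname{tr}K\operatorname{tr}b-K\cdot b)\sqrt h\,d^3x. \tag{II.8}
$$

*Proof.* The forms $\omega^{AB}$ are the tetrad components of the tensor $\mathcal K$ given by the Levi-Civita connection minus $D$. We may thus evaluate Eq. (II.1) in an adapted coframe $(Ndt,e^i)$. Put $M=K+b$. On a slice,

$$
\mathcal K^{0i}=M^i=M_{ji}e^j,\qquad \mathcal K^{ij}=\epsilon_{ijk}r^k,\qquad r^k=r_{lk}e^l .
$$

Hence $\mathcal K^{AB}\wedge\Sigma_{AB}$ restricts to $2\operatorname{tr}M\,\mathrm{vol}_h$.

The variation of $\int F\,\mathrm{vol}$ equals that of $\int(\phi T-U)\,\mathrm{vol}$ with the functions $\phi(t)$ and $U(t)$ held fixed. By Eq. (II.1) and the usual $3+1$ decomposition of $R$, the latter integral is, up to boundary terms,

$$
\int dt\,d^3x\,N\sqrt h\,\{\phi[R_3-2s_2(K)]-U\}+2\int dt\,\dot\phi\,\mathcal B. \tag{II.9}
$$

Let $\Lambda$ be the Lorentz matrix relating the tetrad to the adapted frame. The connection forms of $D$ in that frame are $\Lambda^{-1}d\Lambda$, and $\mathcal B=\frac12\int\epsilon_{ijk}\,b^i\wedge e^j\wedge e^k$. Thus $\mathcal B$ depends only on $e^i$ and $\Lambda$ on the slice.

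A variation $\delta\Lambda=\Lambda\lambda$ changes these connection forms by $D\lambda$, so that $\delta\mathcal B=\frac12\int\lambda^{AB}D\Sigma_{AB}$. Nothing else in the action changes. Therefore $D\Sigma_{AB}=0$ on the slices with $\dot\phi\neq0$, and by continuity on all slices. The $(ij)$ and $(0i)$ components of this equation are $M^l\wedge e^l\wedge e^k=0$ and $r^l\wedge e^l\wedge e^i=0$. They say that $b$ and $r$ are symmetric.

Varying $e^i$ then gives

$$
\delta\mathcal B=\tfrac12\int(\operatorname{tr}b\;h^{ij}-b^{ij})\,\delta h_{ij}\sqrt h\,d^3x .
$$

Since $\mathcal B$ is stationary with respect to $\Lambda$, this proves Eq. (II.8). Varying the lapse, the shift and $h$ in Eq. (II.9) gives Eqs. (II.6) and (II.7).

Next, flatness of $D$ gives

$$
\nabla_ib_j-\nabla_jb_i+r_i\times b_j-r_j\times b_i=0, \tag{II.10}
$$

$$
[\nabla_i,\nabla_j]Y+(\nabla_ir_j-\nabla_jr_i+r_i\times r_j)\times Y+(b_j\cdot Y)b_i-(b_i\cdot Y)b_j=0 .
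$$

In the contraction of the first equation, the cross products vanish because $b$ and $r$ are symmetric. In the double contraction of the second, the derivatives of $r$ vanish for the same reason. This leaves Eq. (II.4).

Finally, in Eq. (II.1) the terms with $\Sigma_{ij}$ contribute $2s_2(r)-2s_2(M)$ to $T$. The terms with $\Sigma_{0i}$ contain the normal components of $\mathcal K$, multiplied by the skew parts of $r$ and $M$, and so vanish. Eliminating $s_2(r)$ with Eq. (II.4) gives Eq. (II.5). ∎

### C. Tetrads on a flat torus

Let the slice be a flat torus with $b=0$. Then $n$ is $D$-parallel, and $D=\partial+r\times$ has a global parallel orthonormal frame $E_a$ tangent to the slice. Equation (II.4) gives $s_2(r)=0$.

Such frames correspond to generalized Killing spinors, also called Cauchy spinors [16,17]. On a flat torus they form an infinite-dimensional family, since a rotation about the $x$ axis by any angle $\vartheta(x)$ is allowed [17]. These examples have $\operatorname{rank}r\le1$. The next lemma, in the spirit of the Chern–Lashof theory of total absolute curvature [18], separates this class from all other frames.

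**Lemma 1.** *Either $\operatorname{rank}r\le1$ everywhere, or $\int|\det r|\,\mathrm{vol}_h\ge\operatorname{vol}SO(3)$.*

*Proof.* Let $f=\operatorname{tr}r$, and let $\lambda_i$ be the eigenvalues of $r$. From $s_2(r)=0$ we get

$$
|r|^2=f^2,\qquad 2f\det r=-\sum_{i<j}\lambda_i^2\lambda_j^2 . \tag{II.11}
$$

The frame defines a map $O:\mathbb T^3\to SO(3)$ with $\partial_jO=-r_j\times O$. Its Jacobian is $-\det r$.

If $\int|\det r|<\operatorname{vol}SO(3)$, the map $O$ misses a point. On the complement of that point the volume form is exact, say $d\alpha$. Also $|O^*\alpha|\le C|r|^2=Cf^2$. Stokes' theorem gives

$$
\Big|\int\tanh(f/\varepsilon)\det r\Big|=\Big|\int\frac{df\wedge O^*\alpha}{\varepsilon\cosh^2(f/\varepsilon)}\Big|\le C'\varepsilon .
$$

By Eq. (II.11), the left side tends to $\int|\det r|$ as $\varepsilon\to0$. Hence $\det r=0$, and Eq. (II.11) gives $\operatorname{rank}r\le1$. ∎

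From now on, $\|\cdot\|$ and $\|\cdot\|_{-1}$ denote the $L^2$ and $H^{-1}$ norms on the flat torus.

**Lemma 2.** *If $\operatorname{rank}r\le1$, every vector field $w$ that is $L^2$-orthogonal to the three fields $E_a$ satisfies*

$$
\|w\|\le C\big(\|\operatorname{skew}Dw\|_{-1}+\|\operatorname{tr}Dw\|_{-1}\big). \tag{II.12}
$$

*Proof.* Suppose first that $S_{ji}=(D_jw)_i$ is symmetric and traceless. Since $D$ is flat, $S$ satisfies Eq. (II.10) in place of $b$, and so $\operatorname{div}S=0$.

Write $\partial_jw_i=S_{ji}-A_{ji}$ with $A_{ji}=(r_j\times w)_i$. Then $\operatorname{tr}A=0$ and $\operatorname{div}w=0$. Integrations by parts give

$$
0=\int S_{ji}\partial_jw_i=\int(|S|^2-S\cdot A),\qquad
0=\int\partial_jw_i\,\partial_iw_j=\int(|S|^2-2S\cdot A+\operatorname{tr}A^2).
$$

Thus $\int|S|^2=\int\operatorname{tr}A^2$. At each point $r=\lambda\,\ell\otimes\ell$ for some $\lambda$ and $\ell$, so $A=\lambda\,\ell\otimes(\ell\times w)$ and $A^2=0$. Hence $S=0$, and $w$ is a constant combination of the $E_a$.

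For general $w$, the Fourier estimate for curl and divergence gives Eq. (II.12) with an extra term $C\|w\|_{-1}$ on the right. The embedding $L^2\subset H^{-1}$ is compact. If Eq. (II.12) failed, a normalized sequence would therefore converge in $L^2$ to a non-zero field $w\perp E_a$ with $\operatorname{skew}Dw=0$ and $\operatorname{tr}Dw=0$. This field is smooth by elliptic regularity, which contradicts the first part. ∎

## III. UNIQUENESS OF THE COSMOLOGICAL EVOLUTION

### A. Statement

Fix a regular Friedmann solution on $(t_-,t_+)\times\mathbb T^3$, where the flat torus has any size and shape, and fix $t_0\in(t_-,t_+)$. We say that a smooth ($C^\infty$) solution has *the same past* if it contains a copy of the region $t_-<t\le t_0$, with the same tetrad and fluids.

Continue the comoving geodesics of this region, parametrized by proper time $t$. Let $t_{\rm e}\le\infty$ be the supremum of the times up to which all of them exist. They define a smooth map $\Phi$ from $(t_-,t_{\rm e})\times\mathbb T^3$ into the space-time.

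**Theorem 1.** *Take any smooth solution with the same past. For $t<\min(t_{\rm e},t_+)$, the map $\Phi$ pulls its metric, torsion scalar, fluid densities and fluid velocities back to those of the Friedmann solution. On these slices its tetrad has $b=0$ and $\operatorname{rank}r\le1$.*

The tetrad itself is not unique. A rotation about the $x$ axis by any angle $\vartheta(t,x)$, periodic in $x$, preserves all the field equations. This is an instance of the remnant symmetry of Ref. [19]. The theorem shows that this freedom never reaches the metric.

In linear perturbation theory $r$ is treated as small, and Eq. (II.4) gives the constraint $R_3=0$ at first order. We cannot use this constraint, because $r$ is not controlled by the deviation of the metric. The exact identity (II.8) will take its place.

### B. Reduction to a short time interval

Let $t_1\geq t_0$ be the supremum of the times up to which the metric, $T$ and the fluids are Friedmann and $b=0$. On $[t_0,t_1]$, as far as the slices exist, $\int|\det r|$ is continuous and starts from zero. By Lemma 1 it stays zero, and $\operatorname{rank}r\le1$.

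Suppose that $t_1<\min(t_{\rm e},t_+)$. We shall show that the agreement extends beyond $t_1$, which is a contradiction. Set $t_1=0$ and $a(0)=1$.

By continuity the pulled-back metric is Friedmann at $t=0$. So $\Phi$ is a local diffeomorphism near that slice, and we pull the whole solution back. There $T$ is constant with non-zero timelike gradient, so the nearby level sets of $T$ are spacelike tori. We label each by the Friedmann time at which $T$ has the same value, and carry the $x^i$ along the normals. For $t\le0$ these are the old coordinates. Proposition 1 applies on some interval $|t|\le\tau$, which we shrink when needed. The symbols $a,H,\phi,m_I,c_I$ now denote the Friedmann functions of $t$.

On each slice, the $D$-parallel vectors form a four-dimensional space. Write such a vector as $\gamma n+w$ with $w$ tangent. We impose $\int w^iE_a^i\,d^3x=0$ for $a=1,2,3$, where $E_a$ is the frame on the slice $t=0$. At $t=0$ these three conditions are independent and select the line through $n$. For small $|t|$ they therefore select a unit future timelike vector that depends smoothly on $t$. It equals $n$ for $t\le0$.

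By Eq. (II.3),

$$
\nabla_jw+r_j\times w=\gamma\,b_j,\qquad\gamma=(1+|w|^2)^{1/2}. \tag{III.1}
$$

The trace of this equation is $\operatorname{div}w=\gamma\operatorname{tr}b$. Since the slice is compact,

$$
\mathcal B=\int(1-\gamma)\operatorname{tr}b\,\sqrt h\,d^3x. \tag{III.2}
$$

### C. Equations for the deviation

Write

$$
h_{ij}=a^2(\delta_{ij}+2\chi_{ij}),\quad N=1+\nu,\quad K^i{}_j=H\delta_{ij}+k_{ij},\quad\rho_I=\bar\rho_I+m_I\delta_I,
$$

where $\bar\rho_I$ is the Friedmann density. Let $v_{Ii}$ be the covariant spatial components of the fluid velocities, and let $b_{ij}$ denote the mixed components of $b$. The deviation

$$
\mathbf u=(\chi,\nu,k,b,w,\delta_I,v_{Ii})
$$

is smooth and vanishes for $t\le0$. It does not include $r$. Put $Y(t)=\sup_{s\le t}\|\mathbf u(s)\|$. Below, constants may depend on the solution but not on $t\in[0,\tau]$, and $f\lesssim g$ means $f\le Cg$.

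Let $f$ be smooth and zero for $t\le0$. Sobolev embedding and interpolation on the half-cylinder $(-\infty,t]\times\mathbb T^3$ give

$$
\sup_{s\le t}\|\partial^\alpha f(s)\|_{L^\infty}\lesssim\Big(\sup_{s\le t}\|f(s)\|\Big)^{1-\varepsilon} \tag{III.3}
$$

for every space-time derivative $\partial^\alpha$ and every $\varepsilon\in(0,1)$. Indeed, the high Sobolev norms of $f$ are bounded, and all these half-cylinders are isometric. Absorbing lost derivatives in this way is a device familiar from Nash–Moser theory [20].

We call a smooth quantity $O_p$ if it vanishes for $t\le0$ and it and all its derivatives are $\lesssim Y^{p-\varepsilon}$ for every small $\varepsilon>0$. Then $\mathbf u=O_1$, and $O_pO_q=O_{p+q}$. The class $O_p$ is preserved by smooth coefficients, differentiation, integration from $t=0$, and the spatial Fourier multipliers used below. We write $\simeq$ for equality up to $O_2$. The matrices $k$ and $b$ are symmetric up to $O_2$.

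Put $\mu_I=\kappa^2m_I/(2\phi)>0$, $\mu=\sum_I\mu_I$ and $L=-a^{-2}\Delta$, with $\Delta$ the flat Laplacian. Equations (II.5)–(II.7), the second equation in (II.4), and the fluid equations do not contain $r$. Taylor expansion of these and of $\dot h=2NK$ gives

$$
\dot\chi_{ij}\simeq k_{ij}+H\nu\,\delta_{ij},\qquad \partial_jb_{ij}\simeq\partial_i\operatorname{tr}b, \tag{III.4}
$$

$$
R_3+4H\operatorname{tr}k\simeq4\sum_I\mu_I\delta_I,\qquad R_3-4H\operatorname{tr}k\simeq4H\operatorname{tr}b, \tag{III.5}
$$

$$
\partial_jk_{ij}-\partial_i\operatorname{tr}k\simeq-2\sum_I\mu_Iv_{Ii}, \tag{III.6}
$$

$$
\partial_t(a^3\phi\,k^{\rm TF})\simeq a^3\phi\,(a^{-2}\partial\partial\nu-\mathrm{Ric})^{\rm TF}-a^3\dot\phi\,b^{\rm TF}, \tag{III.7}
$$

$$
\dot\delta_I+\operatorname{tr}\dot\chi+a^{-2}\partial_iv_{Ii}\simeq0,\qquad
\dot v_{Ii}-3Hc_I^2v_{Ii}+\partial_i\nu+c_I^2\partial_i\delta_I\simeq0. \tag{III.8}
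$$

Let $\langle\cdot\rangle$ be the spatial mean, and decompose

$$
\chi_{ij}=\psi\delta_{ij}+\partial_i\partial_j\xi+\partial_{(i}\eta_{j)}+q_{ij}+\tfrac13\langle\operatorname{tr}\chi\rangle\delta_{ij},\qquad v_{Ii}=\partial_iv_I+v_{Ii}^\perp .
$$

Here $\psi,\xi,\eta,v_I$ have zero mean, and $\eta$ and $v_I^\perp$ are divergence-free. The tensor $q$ is transverse and traceless (TT), where the TT part is understood to include the constant traceless mode. Then

$$
\mathrm{Ric}^i{}_j\simeq-a^{-2}\partial_i\partial_j\psi+\delta_{ij}L\psi+Lq_{ij},\qquad R_3\simeq4L\psi .
$$

*Vector modes.* Equation (III.8) gives $\dot v_I^\perp\simeq3Hc_I^2v_I^\perp$, so $v_I^\perp\simeq0$. Equation (III.6) then gives $\Delta\dot\eta\simeq0$, so $\eta\simeq0$.

*Mean values.* Equation (III.2) gives $\langle\operatorname{tr}b\rangle\simeq0$. Hence Eq. (III.5) gives $\langle\operatorname{tr}k\rangle\simeq0$ and $\sum_I\mu_I\langle\delta_I\rangle\simeq0$. Equation (III.8) gives $\langle\delta_I\rangle\simeq-\langle\operatorname{tr}\chi\rangle$. Since $\mu>0$, both sides are $\simeq0$, and Eq. (III.4) gives $\langle\nu\rangle\simeq0$. From now on, $\nu$ and $\delta_I$ denote their zero-mean parts.

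*Tensor modes.* Equation (III.4) shows that $b\simeq a^{-2}\partial\partial\zeta+b^{\rm TT}$ for a function $\zeta$ of zero mean. The TT part of Eq. (III.7) is

$$
\partial_t(a^3\phi\,\dot q)\simeq-a^3\phi\,Lq-a^3\dot\phi\,b^{\rm TT}. \tag{III.9}
$$

*Scalar modes.* With $\sigma=a^2\dot\xi$, Eqs. (III.6) and (III.7) give

$$
\dot\psi-H\nu\simeq\sum_I\mu_Iv_I,\qquad\partial_t(a\phi\sigma)\simeq a\phi(\nu+\psi)-a\dot\phi\,\zeta. \tag{III.10}
$$

In particular, $\operatorname{tr}k\simeq3\sum_I\mu_Iv_I-L\sigma$. Define

$$
d_I=\delta_I+3\psi,\qquad y_I=v_I+\sigma,\qquad\Psi=\psi-H\sigma .
$$

The lapse cancels from the fluid equations (III.8), which become

$$
\dot d_I\simeq Ly_I,\qquad
\dot y_I\simeq-c_I^2d_I+3Hc_I^2y_I+(1+3c_I^2)\Psi-\frac{\dot\phi}{\phi}(\zeta+\sigma). \tag{III.11}
$$

The first equation in (III.5), and the sum of the two, become

$$
(L+3\mu)\Psi\simeq\sum_I\mu_I(d_I-3Hy_I), \tag{III.12}
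$$

$$
-HL\zeta\simeq H\operatorname{tr}b\simeq(2L+3\mu)\psi-\sum_I\mu_Id_I. \tag{III.13}
$$

### D. Control of the boost

Define $X\geq0$ by

$$
X(t)^2=\sup_{s\le t}\Big[\|\partial\psi\|^2+\|\dot q\|^2+\|\partial q\|^2+\|q\|^2+\sum_I\big(\|\partial y_I\|^2+c_I^2\|d_I\|^2+\|d_I\|_{-1}^2\big)\Big],
$$

where $\partial$ is the spatial gradient. Note that $X\lesssim Y^{1-\varepsilon}$. Equations (III.12) and (III.13), together with $\sigma=(\psi-\Psi)/H$, give

$$
\|\partial\Psi\|+\|\partial\sigma\|+\|\partial\zeta\|+\|\operatorname{tr}b\|_{-1}\lesssim X+Y^{2-\varepsilon}. \tag{III.14}
$$

Let $\mathcal D_tw=\partial w+r\times w$, with the second term evaluated in the actual solution at time $t$. The Christoffel symbols of $h$ are $O_1$, so Eq. (III.1) reads $\mathcal D_tw\simeq b$. Thus $\operatorname{skew}\mathcal D_tw\simeq0$ and $\operatorname{tr}\mathcal D_tw\simeq\operatorname{tr}b$.

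Lemma 2 applies to $\mathcal D_0$, and $\|(\mathcal D_t-\mathcal D_0)w\|\lesssim t\|w\|$. For small $\tau$, Eq. (II.12) therefore holds with $\mathcal D_t$ in place of $D$. Also, the TT projection annihilates $\partial w$, so $\|b^{\rm TT}\|\lesssim\|w\|+Y^{2-\varepsilon}$. Altogether,

$$
\|w\|+\|b^{\rm TT}\|\lesssim X+Y^{2-\varepsilon}. \tag{III.15}
$$

### E. Energy estimate

We now use Eq. (II.8). Since $NK^i{}_j\simeq H\delta_{ij}+\dot\chi_{ij}$, it gives

$$
\dot{\mathcal B}-2H\mathcal B=a^3\int(\operatorname{tr}b\;\delta_{ij}-b_{ij})\,\dot\chi_{ij}\,d^3x+O_3 .
$$

By Eq. (III.2), the left side is $O_3$. The term $\partial_i\partial_j\dot\xi$ in $\dot\chi$ contributes only $O_3$, by Eq. (III.4) and an integration by parts. Hence

$$
2\int\dot\psi\operatorname{tr}b=\int b^{\rm TT}\cdot\dot q+O_3. \tag{III.16}
$$

Introduce

$$
Q=\int\Big[\psi(2L+3\mu)\psi-2\sum_I\mu_Id_I\psi\Big].
$$

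By Eq. (III.13), the terms of $\dot Q$ that contain $\dot\psi$ add up to $2H\int\dot\psi\operatorname{tr}b+O_3$. With Eqs. (III.11) and (III.16), we obtain

$$
\dot Q=H\int b^{\rm TT}\cdot\dot q+\int\psi(3\dot\mu-4HL)\psi-2\sum_I\int(\dot\mu_Id_I+\mu_ILy_I)\psi+O_3 .
$$

By Eq. (III.15), $|\dot Q|\lesssim X^2+Y^{3-\varepsilon}$.

The same bound holds for the time derivatives of

$$
\|d_I\|_{-1}^2,\qquad\int(y_ILy_I+c_I^2d_I^2),\qquad(a^3\phi)^2\int(|\dot q|^2+q\cdot Lq),\qquad\|q\|^2 .
$$

For the first two, use Eqs. (III.11) and (III.14). The terms $\pm2c_I^2d_ILy_I$ cancel, and $|\partial_tc_I^2|\lesssim c_I^2$ by our assumption on the fluids. For the third, use Eqs. (III.9) and (III.15). The fourth is immediate.

All these quantities vanish at $t=0$, and we integrate them in time. The cross term in $Q$ satisfies $|\int d_I\psi|\lesssim\|d_I\|_{-1}\|\partial\psi\|$. It is absorbed by the positive term $\int\psi(2L+3\mu)\psi$ and the bound just found for $\|d_I\|_{-1}^2$. We obtain

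$$
X(t)^2\lesssim\int_0^tX(s)^2ds+Y(t)^{3-\varepsilon}. \tag{III.17}
$$

It remains to bound $Y$ by $X$. Apply Eq. (III.3) to $\psi$, $y_I$, $q$ and $(1-\Delta)^{-1/2}d_I$. All derivatives of $\psi,y_I,q,d_I$ are then $\lesssim X^{1-\varepsilon}$. Up to $O_2$, the other variables are recovered from these in turn:

- Eq. (III.12) gives $\Psi$, and hence $\sigma$, $v_I$, $\delta_I$ and $\xi=\int_0^ta^{-2}\sigma\,ds$.
- Eq. (III.10) gives $\nu$, and Eq. (III.4) gives $k$.
- Eq. (III.13) gives $\zeta$, and Eq. (III.15) bounds $w$ and $b^{\rm TT}$.

Thus $Y\lesssim X^{1-\varepsilon}+Y^{2-\varepsilon}$. Since $Y\to0$ as $t\to0$, we have $Y\lesssim X^{1-\varepsilon}$ for small $\tau$.

With $\varepsilon=1/10$, the last term in Eq. (III.17) is $\lesssim X^{5/2}$. For small $\tau$ it can be absorbed into the left side. Grönwall's inequality gives $X=0$, and so $\mathbf u=0$ on $[0,\tau]$. In particular $N=1$, so the coordinate lines are the comoving geodesics. The agreement therefore extends beyond $t_1$, and Theorem 1 is proved. ∎

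Some condition on the behaviour in space is necessary. The solutions of Ref. [10] on $\mathbb R^3$ have a spatially constant $\operatorname{tr}b\neq0$, which Eq. (III.1) forbids on a compact slice. Theorem 1 does apply on $\mathbb R^3$ to deviations that are periodic or confined to a bounded comoving region, since these descend to a torus.

## IV. FINITE-TIME FUTURE SINGULARITIES

### A. Four types and the conditions for them to appear

We now take $p_I=c_I^2\rho_I$ with constants $0\le c_I^2\le1$, and let $t_+$ be the end of the maximal regular interval. For $t\to t_+<\infty$, the types of Ref. [4] are as follows:

- Type I (Big Rip): $a$ and $H$ diverge.
- Type II (sudden): $a$ and $H$ stay finite, and $\dot H$ diverges.
- Type III: $a$ stays finite, and $H$ diverges.
- Type IV: $a$, $H$ and $\dot H$ stay finite, and a higher derivative of $H$ is unbounded.

On a regular solution, $H$ is monotonic and tends to a limit $H_*$, while $W$ decreases to some $W_*\ge0$. Writing $W_H=dW/dH$, Eq. (II.2) gives

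$$
W_H\dot H=-6\kappa^2H(\rho+p).
$$

Since $\rho\le\rho+p\le2\rho$,

$$
\frac J6\le t_+-t_0\le\frac J3,\qquad J=\int_{W_*}^{W(t_0)}\frac{dW}{HW}. \tag{IV.1}
$$

Also, $a\to\infty$ exactly when $W_*=0$. These facts give Table I. For dust and radiation, conditions of this kind are due to Ref. [7]. The regular interval can also end in other ways, for instance when $F'$ or $H$ reaches zero.

**Table I.** Futures of a regular Friedmann solution. The examples are in arbitrary units.

| $H_*$ | Condition | Future | Example of $W$ |
|---|---|---|---|
| any | $J=\infty$ | no singularity | $H^3$ |
| $\infty$ | $W_*=0$, $J<\infty$ | Type I | $H^{-2}$ |
| $\infty$ | $W_*>0$ | Type III | $1+H^{-2}$ |
| finite, $>0$ | $W_*>0$, $W_H\to0$ | Type II | $1+(H-1)^2$, $H>1$ |
| finite, $>0$ | $W_*>0$, $W_H$ has a finite non-zero limit, a higher derivative of $W$ is unbounded | Type IV | $H+(H-1)^{5/2}$, $H>1$ |

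To recover $F$ from $W$, put $\Pi=HF'(T)$. Then

$$
W=F+12H\Pi,\qquad W_H=12H\,\Pi_H. \tag{IV.2}
$$

In each example, the integration constant in $\Pi$ can be chosen so that $F'>0$ throughout the future evolution. All four types thus occur with ordinary matter. Theorem 1 turns Table I into a statement about the full field equations.

**Theorem 2.** *Consider any smooth solution with the same past as a regular Friedmann solution on $\mathbb T^3$.*

*(i) If the Friedmann solution ends in a singularity of Type I, II, III or IV, then $t_{\rm e}\le t_+$, and the solution is future timelike geodesically incomplete. If $t_{\rm e}=t_+$, it meets that same singularity along every comoving geodesic.*

*(ii) If $J=\infty$ and the comoving geodesics of the solution are future complete, then its metric along them is the non-singular Friedmann metric for all later times.*

*Proof.* Suppose that $t_{\rm e}>t_+$ in case (i). The pull-back of the metric by $\Phi$ is smooth across $t_+$, and by Theorem 1 it is the Friedmann metric before $t_+$. The increasing function $a(t)$ then extends smoothly across $t_+$, which none of the four types allows.

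The lifetime of a geodesic is lower semicontinuous in its starting point, so on $\mathbb T^3$ its infimum $t_{\rm e}$ is attained. This gives an incomplete geodesic. The remaining claims follow directly from Theorem 1 and Eq. (IV.1). ∎

### B. The correction term

Let $F_0$ have a regular solution that starts at $H=H_0$ and ends in a Type I or Type III singularity. On $[H_0,\infty)$, its function $W_0$ is positive with $(W_0)_H<0$. By Eq. (IV.2), $\Pi_0=HF_0'$ decreases to a limit

$$
\Pi_\infty=\lim_{H\to\infty}HF_0'(-6H^2)\ge0 .
$$

Consider $F=F_0+B(-T)^\beta$ with $\beta>1$. We start it at $H_0$, with the densities rescaled to satisfy Eq. (II.2). We assume that $W>0$, $W_H<0$ and $F'>0$ at $H_0$, as is true for small $|B|$. We say that the term *cures* the singularity if the corrected solution stays regular for all future time.

**Theorem 3.** *For sufficiently small $B\neq0$, the term cures the singularity if and only if $B>0$ and $\Pi_\infty>0$. More precisely:*

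*(a) If $B<0$, the corrected solution ends in a Type II singularity.*

*(b) If $B>0$ and $\Pi_\infty=0$, then $F'$ reaches zero at a finite time.*

*(c) If $\Pi_\infty>0$ and $B>0$ is small, the solution stays regular and approaches de Sitter space.*

*Proof.* We have

$$
W=W_0-(2\beta-1)B(6H^2)^\beta,\qquad12H\Pi=12H\Pi_0-2\beta B(6H^2)^\beta .
$$

While $W_H<0$ and $F'>0$, the relation $\Pi_H=F'-12H^2F''<0$ forces $F''>0$. So $F$ is nowhere affine along the solution.

For $B<0$, both $W$ and $\Pi$ are positive on $[H_0,\infty)$, and $W\to\infty$. Hence $W_H$ has a first zero, at which $W>0$. Table I gives (a).

For $B>0$, both $W$ and $\Pi$ decrease strictly, and $W$ has a unique zero $H_B$. At that zero,

$$
12H_B\,\Pi(H_B)=12H_B\,\Pi_0(H_B)-\frac{2\beta}{2\beta-1}W_0(H_B). \tag{IV.3}
$$

If $\Pi_\infty=0$, Eq. (IV.2) gives

$$
12H\,\Pi_0(H)=\int_H^\infty\frac H{H'}\,|(W_0)_H(H')|\,dH'<W_0(H).
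$$

The right side of Eq. (IV.3) is then negative. So $\Pi$ vanishes while $W>0$, at a finite time by Eq. (IV.1). This proves (b).

If $\Pi_\infty>0$, note that $H_B\to\infty$ as $B\to0^+$, while $W_0(H_B)\le W_0(H_0)$. The right side of Eq. (IV.3) is therefore positive for small $B$. Then $F'>0$ up to $H_B$, $J=\infty$, and $H\to H_B$. This proves (c). ∎

By Theorem 2, no other smooth solution with the same past escapes the singularity in case (a). In case (c), no other complete evolution branches off.

In case (b), the exactly isotropic solution does continue, but into a region where the graviton is a ghost. Any homogeneous shear destroys this continuation. For a diagonal Bianchi I tetrad with mean scale factor $a$, Eqs. (II.5)–(II.7) give (compare Ref. [12])

$$
F-2TF'=2\kappa^2\rho,\qquad a^3F'K^{\rm TF}=\text{const},\qquad6H^2=-T+|K^{\rm TF}|^2 .
$$

If the constant is non-zero, $H$ diverges at a finite time as $F'\to0$.

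The Big Rip models of Refs. [5,6] are $F_0=A(-T)^\alpha$ with $\alpha<0$, and a positive matter density requires $A>0$. They have $\Pi_0\propto H^{2\alpha-1}\to0$. The correction term does eliminate the original form of $H(t)$, as those papers found. However, it leads to case (a) or case (b), according to the sign of $B$. A cure requires $F_0$ to behave like a negative multiple of $\sqrt{-T}$ at large $|T|$, a contribution that does not appear in $W$.

## V. SUMMARY

We have proved that the flat Friedmann evolution in $F(T)$ gravity is unique on the three-torus, at the level of the metric, the torsion scalar and the matter. The proof is nonlinear and allows arbitrary tetrads. It rests on a gap in the space of frames on a flat torus, an elliptic estimate for the boost, and the exact identity (II.8).

Next, we have shown that a finite-time future singularity of the Friedmann equation forces geodesic incompleteness of every smooth solution with the same past. The same uniqueness applies to other background predictions, such as a crossing of the phantom divide during a regular epoch. Moreover, a small term $B(-T)^\beta$ with $\beta>1$ cures a Type I or Type III singularity exactly when $B>0$ and $\lim HF_0'>0$.

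These results have limits. They concern smooth solutions with an exactly Friedmann past, and they do not establish well-posedness or stability for general data. They do not cover vacuum, phantom fluids, or passage through $F'=0$. The estimates use whole slices, so they say nothing after the first comoving geodesic has ended, and they do not remove the acausality found in Refs. [9–11]. Whether the identity (II.8) also controls solutions with an inhomogeneous past remains open.

## References

[1] N. Aghanim et al. (Planck Collaboration), Astron. Astrophys. **641**, A6 (2020).

[2] G. R. Bengochea and R. Ferraro, Phys. Rev. D **79**, 124019 (2009).

[3] E. V. Linder, Phys. Rev. D **81**, 127301 (2010).

[4] S. Nojiri, S. D. Odintsov and S. Tsujikawa, Phys. Rev. D **71**, 063004 (2005).

[5] K. Bamba, R. Myrzakulov, S. Nojiri and S. D. Odintsov, Phys. Rev. D **85**, 104036 (2012), arXiv:1202.4057.

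[6] K. Bamba, *Cosmological Issues in $F(T)$ Gravity Theory*, arXiv preprint (April 2015).

[7] M. Hohmann, L. Järv and U. Ualikhanova, Phys. Rev. D **96**, 043508 (2017), arXiv:1706.02376.

[8] A. Awad, W. El Hanafy, G. G. L. Nashed and E. N. Saridakis, JCAP **02** (2018) 052.

[9] Y. C. Ong, K. Izumi, J. M. Nester and P. Chen, Phys. Rev. D **88**, 024019 (2013), arXiv:1303.0993.

[10] K. Izumi, J.-A. Gu and Y. C. Ong, Phys. Rev. D **89**, 084025 (2014), arXiv:1309.6461.

[11] P. Chen, K. Izumi, J. M. Nester and Y. C. Ong, *Remnant symmetry, propagation and evolution in $f(T)$ gravity*, arXiv:1412.8383.

[12] A. Golovnev and M. M. Hemida, *More on Bianchi I spacetimes and $f(T)$ gravity*, arXiv:2508.15322.

[13] K. Izumi and Y. C. Ong, JCAP **06** (2013) 029, arXiv:1212.5774.

[14] A. Golovnev and T. Koivisto, JCAP **11** (2018) 012, arXiv:1808.05565.

[15] S. Bahamonde et al., *Perturbations in non-flat cosmology for $f(T)$ gravity*, arXiv:2203.00619.

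[16] A. Moroianu and U. Semmelmann, *Generalized Killing spinors and Lagrangian graphs*, arXiv:1405.0838.

[17] B. Flamencourt and S. Moroianu, *Cauchy spinors on 3-manifolds*, arXiv:2110.15386.

[18] S. S. Chern and R. K. Lashof, Amer. J. Math. **79**, 306 (1957).

[19] R. Ferraro and F. Fiorini, *Remnant group of local Lorentz transformations in $f(T)$ theories*, arXiv:1412.3424.

[20] R. S. Hamilton, Bull. Amer. Math. Soc. **7**, 65 (1982).
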